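\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Limit Theorem for the Trace of a Random Plane Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kamenov and Mutafchiev showed that the trace of a uniformly random plane
partition of $n$, centred at $c_0n^{2/3}$ and divided by
$c_1n^{1/3}\log^{1/2}n$, has a standard normal limit, with explicit constants
$c_0$ and $c_1$. We give a short elementary proof. The characteristic function
of the trace is a ratio of two integrals, and a single application of dominated
convergence gives the limits of both. The only fact about partitions that we use
is Stanley's product formula.
\end{abstract}

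\section{Introduction}

Suppose that a part of size $j$ may be given any one of $a_j$ colours. The
coloured partitions of $n$ into $m$ parts are then counted by the coefficient of
$u^mx^n$ in
\begin{equation}\label{general}
\prod_{j=1}^\infty(1-ux^j)^{-a_j}.
\end{equation}
For $u=1$, Meinardus \cite{Meinardus} related the growth of the coefficients to
the Dirichlet series $\sum_j a_jj^{-s}$. Its abscissa of convergence $\alpha$
also governs the number of parts. Erd\H{o}s and Lehner \cite{Erdos} found the
extreme value law for ordinary partitions, where $a_j=1$ and $\alpha=1$.
Haselgrove and Temperley \cite{Haselgrove} obtained non-Gaussian limits for
$\alpha<2$ and predicted Gaussian ones for $\alpha\geq2$. The weights $a_j=j$
lie on the boundary $\alpha=2$, and they correspond to plane partitions.

Recall that a plane partition of $n$ is an array
$\omega=(\omega_{i,j})_{i,j\geq1}$ of non-negative integers with sum $n$, weakly
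decreasing in each index. Its trace is $\sum_j\omega_{j,j}$. For instance, with
zeroes omitted,
\[
\begin{matrix}4&2&1\\2&2\\1\end{matrix}
\]
is a plane partition of $12$ with trace $6$. Let $Q(n)$ be the number of plane
partitions of $n$, and let $\tau_n$ be the trace of one chosen uniformly at
random. Stanley's formula \cite{Stanley} (see also \cite[Chap.~11]{Andrews})
states that, for $|u|\leq1$ and $|x|<1$,
\begin{equation}\label{stanley}
G(u,x):=1+\sum_{n=1}^\infty Q(n)\,\mathbb{E}(u^{\tau_n})\,x^n
=\prod_{j=1}^\infty(1-ux^j)^{-j}.
\end{equation}
Our purpose is to deduce the following theorem directly from this identity.

\begin{theorem}[Kamenov and Mutafchiev \cite{KM}]
Let $\zeta$ denote the Riemann zeta function, and put
\[
c_0=\frac{\zeta(2)}{[2\zeta(3)]^{2/3}},\qquad
c_1=\frac{\sqrt{1/3}}{[2\zeta(3)]^{1/3}}.
\]
Then, for every real $z$,
\[
\lim_{n\to\infty}P\left(\frac{\tau_n-c_0n^{2/3}}{c_1n^{1/3}\log^{1/2}n}\leq z\right)
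=\frac1{\sqrt{2\pi}}\int_{-\infty}^ze^{-y^2/2}\,dy .
\]
\end{theorem}

The proof in \cite{KM} starts from Meinardus' expansion of $G(1,x)$, which rests
on the analytic continuation of $\zeta$. It then applies Hayman's theorem
\cite{Hayman} to obtain a form of Wright's asymptotic formula \cite{Wright} for
$Q(n)$. The Cauchy integral is cut at $|\arg x|=n^{-5/9}/\log n$, and three
derivatives of $\log G$ in each variable are estimated through Riemann sums.
Mutafchiev \cite{Mutafchiev} later treated general products (\ref{general}) by
means of their Dirichlet series. The polynomials $Q(n)\mathbb{E}(u^{\tau_n})$
have also been studied with the circle method, by Boyer and Parry \cite{Boyer}
inside the unit disk and by Bridges, Franke and Males \cite{Bridges} at fixed
roots of unity. Theorem~1 concerns a different range, in which $u\to1$ along the
unit circle.

The proof below needs none of the theorems of Meinardus, Hayman and Wright. It
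solves no saddle point equation for $G$ and does not divide the circle into arcs.
Two observations make this possible. First, $\log G(u,e^{-v})$ equals
$v^{-2}\sum_l u^l/l^3$ plus a remainder that is asymptotically constant on the
relevant scale. The remainder cancels from the characteristic function, so its
value is never needed. Second, taking moduli term by term in the series for
$\log G$ removes $u$ altogether, and the first term alone then yields an
integrable majorant on the whole circle.

The individual devices have precedents. Subtracting the pole from each term of
the logarithmic series is used in Newman's proof \cite{Newman} of the
Hardy--Ramanujan formula, and the trilogarithm $\sum_l u^l/l^3$ gives the main
term in \cite{Boyer,Bridges}. Bounding a product through the first term of its
logarithm is also standard; see \cite{Meinardus,Newman} and \cite[Lemma~2]{KM}.
Writing a conditional characteristic function as a ratio of Fourier integrals
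goes back to Bartlett \cite{Bartlett}. Passage to the limit under such integrals
is used by Holst \cite{Holst} and, for partitions, by B\'aez-Duarte \cite{Baez}.
The contribution of this note is to combine these ideas so that Theorem~1 reduces
to two short estimates.

Section 2 establishes the pointwise limit of the integrand (Lemma~1) and its
majorant (Lemma~2). Theorem~1 is deduced from them in Section 3.

\section{Preliminary Asymptotics}

For real $s$ and $\Re v>0$, set
\begin{equation}\label{defF}
f(v)=\sum_{j=1}^\infty je^{-jv}=\frac1{(e^{v/2}-e^{-v/2})^2},\qquad
F(s,v)=\sum_{l=1}^\infty\frac{e^{ils}}{l}f(lv).
\end{equation}
Expanding the logarithm of each factor in (\ref{stanley}) and interchanging the
two absolutely convergent sums gives
\begin{equation}\label{GF}
G(e^{is},e^{-v})=e^{F(s,v)}.
\end{equation}
From now on $n\geq3$. Given real numbers $w$ and $y$, we write
\begin{equation}\label{scales}
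t=\left(\frac{2\zeta(3)}n\right)^{1/3},\qquad
s=\frac{w}{c_1n^{1/3}\log^{1/2}n}=wt\sqrt{\frac3{\log n}},\qquad
v=t-it^2y.
\end{equation}
Thus $0<t<1$, $nt^2=2\zeta(3)/t$ and $c_0n^{2/3}=\zeta(2)/t^2$. The exponent of
our integrand will be
\begin{equation}\label{defK}
K_n(w,y)=F(s,v)-F(0,t)-\frac{i\zeta(2)s}{t^2}-\frac{2i\zeta(3)y}{t}.
\end{equation}

\begin{lemma}
For fixed real $w$ and $y$,
\[
\lim_{n\to\infty}K_n(w,y)=-\frac{w^2}2-3\zeta(3)y^2.
\]
\end{lemma}

\begin{proof}
Note that $t\to0$ and $s=o(t)$. Put $h(\xi)=f(\xi)-\xi^{-2}$, so that
\begin{equation}\label{split}
F(s,v)=\frac{L(s)}{v^2}+R(s,v),\qquad
L(s)=\sum_{l=1}^\infty\frac{e^{ils}}{l^3},\qquad
R(s,v)=\sum_{l=1}^\infty\frac{e^{ils}}l\,h(lv).
\end{equation}

\emph{The main term.} Suppose first that $w\neq0$. The quantity
$(e^{ils}-1-ils)/l^3$ is $-s^2/(2l)+O(|s|^3)$ for $l\leq1/|s|$ and
$O(|s|/l^2)$ for $l>1/|s|$, with absolute implied constants. Summing over $l$
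gives the classical expansion
\[
L(s)=\zeta(3)+i\zeta(2)s-\frac{s^2}2\log\frac1{|s|}+O(s^2).
\]
By (\ref{scales}), $s^2=3w^2t^2/\log n$ and $\log(1/|s|)\sim\frac13\log n$. Hence
\[
L(s)=\zeta(3)+i\zeta(2)s-\frac{w^2t^2}2+o(t^2),
\]
and this holds trivially for $w=0$ as well. We multiply it by
\[
\frac1{v^2}=\frac1{t^2(1-ity)^2}=\frac1{t^2}+\frac{2iy}t-3y^2+O(t).
\]
The mixed term $-2\zeta(2)sy/t$ tends to zero because $s=o(t)$, and we are left
with
\begin{equation}\label{main}
\frac{L(s)}{v^2}-\frac{L(0)}{t^2}
=\frac{i\zeta(2)s}{t^2}+\frac{2i\zeta(3)y}t-\frac{w^2}2-3\zeta(3)y^2+o(1).
\end{equation}

\emph{The remainder.} Since $f(\xi)=\xi^{-2}+O(1)$ near $0$, the singularity of
$h$ at $0$ is removable. The other poles of $f$ lie on the imaginary axis, so $h$
is analytic on the closed sector $S=\{\xi:|\Im\xi|\leq\Re\xi\}$. Both $f$ and
$f'$ decay exponentially as $\xi\to\infty$ in $S$. Therefore there is an absolute
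constant $C$ such that
\[
|h(\xi)|+|h'(\xi)|\leq\frac{C}{(1+\Re\xi)^2},\qquad\xi\in S.
\]
Let $n$ be so large that $t|y|\leq1$. The segment from $lt$ to $lv$ is vertical,
lies in $S$, and has length $lt^2|y|$. Thus
\[
|e^{ils}h(lv)-h(lt)|\leq|h(lv)-h(lt)|+l|s|\,|h(lt)|
\leq\frac{Cl\,(t^2|y|+|s|)}{(1+lt)^2}.
\]
Divide by $l$ and sum. Since
$\sum_{l\geq1}(1+lt)^{-2}\leq\int_0^\infty(1+xt)^{-2}dx=1/t$, we get
\begin{equation}\label{rem}
|R(s,v)-R(0,t)|\leq C\left(t|y|+\frac{|s|}t\right)\longrightarrow0.
\end{equation}
The lemma follows from (\ref{defK})--(\ref{rem}).
\end{proof}

The second lemma covers the entire circle of integration, with a bound that
depends on neither $n$ nor $w$.

\begin{lemma}
For $n\geq3$, all real $w$, and $|y|\leq\pi/t^2$,
\[
\Re K_n(w,y)\leq-\frac{y^2}{\pi^2+2\pi|y|}.
\]
\end{lemma}

\begin{proof}
For $a>0$ and real $b$, (\ref{defF}) gives
\begin{equation}\label{modulus}
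|f(a-ib)|=\frac1{e^a+e^{-a}-2\cos b}
=\frac1{4\sinh^2(a/2)+4\sin^2(b/2)}\leq f(a).
\end{equation}
The last two terms of (\ref{defK}) are purely imaginary, so
\[
\Re K_n(w,y)\leq\sum_{l=1}^\infty\frac{|f(lv)|-f(lt)}l\leq|f(v)|-f(t).
\]
In the second step we dropped the terms with $l\geq2$, which are non-positive by
(\ref{modulus}). This settles the case $y=0$. For $y\neq0$, put
$A=4\sinh^2(t/2)$ and $B=4\sin^2(t^2y/2)$. Since $t<1$ and $t^2|y|\leq\pi$, we
have $A\leq2t^2$ and $B\geq4t^4y^2/\pi^2$. It follows that $A^2/B\leq\pi^2/y^2$
and $A\leq2\pi/|y|$. By (\ref{modulus}) again,
\[
f(t)-|f(v)|=\frac1A-\frac1{A+B}=\frac1{A^2/B+A}\geq\frac{y^2}{\pi^2+2\pi|y|}.
\qedhere
\]
\end{proof}

\section{Proof of the Main Result}

Fix a real number $w$. In the notation (\ref{scales}), the characteristic
function of the normalized trace in Theorem~1 is
\[
\Phi_n(w)=e^{-i\zeta(2)s/t^2}\,\mathbb{E}(e^{is\tau_n}).
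\]

\subsection{The characteristic function as a ratio of integrals}

By (\ref{stanley}), (\ref{GF}) and Cauchy's formula on the circle
$x=e^{-t+i\theta}$,
\[
Q(n)\,\mathbb{E}(e^{is\tau_n})
=\frac{e^{nt}}{2\pi}\int_{-\pi}^{\pi}e^{F(s,\,t-i\theta)-in\theta}\,d\theta.
\]
Substitute $\theta=t^2y$, so that $n\theta=2\zeta(3)y/t$. In view of
(\ref{defK}), the result is
\[
Q(n)\,\Phi_n(w)=\frac{t^2e^{nt+F(0,t)}}{2\pi}\,J_n(w),\qquad
J_n(w)=\int_{-\pi/t^2}^{\pi/t^2}e^{K_n(w,y)}\,dy.
\]
The factor in front of $J_n(w)$ does not depend on $w$, and
$Q(n)\Phi_n(0)=Q(n)>0$. Dividing by the same identity at $w=0$, we obtain
\begin{equation}\label{ratio}
\Phi_n(w)=\frac{J_n(w)}{J_n(0)}.
\end{equation}

\subsection{The limit of $J_n(w)$}

Extend the integrand of $J_n(w)$ by zero to the whole real line. By Lemma~1 it
converges pointwise to $\exp\{-w^2/2-3\zeta(3)y^2\}$. By Lemma~2 its modulus is
at most $\exp\{-y^2/(\pi^2+2\pi|y|)\}$, which decays exponentially in $|y|$ and
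so is integrable. Dominated convergence gives
\[
\lim_{n\to\infty}J_n(w)=e^{-w^2/2}\int_{-\infty}^\infty e^{-3\zeta(3)y^2}\,dy
\]
for every real $w$, including $w=0$. The last integral is finite and positive, so
(\ref{ratio}) yields $\Phi_n(w)\to e^{-w^2/2}$. By L\'evy's continuity theorem,
the normalized trace converges in distribution to the standard normal law. The
normal distribution function is continuous, so the distribution functions
converge at every real $z$. This proves Theorem~1. \qed

\end{document}
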